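\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\Se}{\Sigma_{\mathrm{ess}}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{The Oseledets decomposition in gaps of the essential spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The multiplicative ergodic theorem is extended to rates below the index of compactness, and to equations that generate no cocycle. A stationary linear equation on a separable Banach space is assigned an essential spectrum of growth rates. In any gap of this spectrum, a dichotomy at one rate yields an Oseledets decomposition across the whole gap. Such a dichotomy is then obtained from the convexity of a Fuglede--Kadison determinant. Outside a set of parameters of capacity zero, this gives discrete Lyapunov exponents of finite multiplicity for compact perturbations of hyperbolic cocycles, for ergodic operators with exponentially decaying hopping of infinite range, and for ergodic Schr\"odinger equations on cylinders. For cocycles the size of the exceptional set is sharp.
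\end{abstract}

\section{Introduction}

The multiplicative ergodic theorem sorts the solutions of a stationary linear equation by their exponential growth rates. Throughout, $\sigma$ is an invertible ergodic transformation of a Lebesgue probability space $(\Omega,\mathbb P)$, and $X$ is a real or complex separable Banach space. By a \textit{cocycle} we mean a strongly measurable $\cL:\Omega\to\mathcal B(X)$ with $\log^+\Vert\cL\Vert\in L^1$, and we put $\cL^{(n)}_\omega=\cL_{\sigma^{n-1}\omega}\cdots\cL_\omega$. Its \textit{index of compactness} is $\kappa=\lim\frac1n\log\Vert\cL^{(n)}_\omega\Vert_c$, where $\Vert\cdot\Vert_c$ is the measure of noncompactness. Write $g(T,V)=\inf\{\Vert Tx\Vert:x\in V,\ \Vert x\Vert=1\}$. A measurable $C:\Omega\to[1,\infty)$ is \textit{tempered} if $\log C(\sigma^n\omega)=o(|n|)$ almost surely, and a family of operators is tempered if its norm is bounded by such a function.

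The theorem of Oseledets \cite{Os} was carried to infinite dimensions by Ruelle \cite{Ru}, Ma\~n\'e \cite{Ma}, Thieullen \cite{Th} and Lian and Lu \cite{LL}. The following semi-invertible form is due to Gonz\'alez-Tokman and Quas \cite[Theorem 2.10]{GQ}. Lee \cite{Lee} gives a short geometric construction which includes the strong measurability of the projections; see also \cite{VR}.

\begin{thm}\label{classical}
Let $\cL$ be a cocycle. For every $\lambda>\kappa$ outside a set with no accumulation point in $(\kappa,\infty)$, there is a decomposition $X=F(\omega)\oplus V(\omega)$ with strongly measurable tempered projections and the following properties. The space $F(\omega)$ has finite dimension, $\cL_\omega F(\omega)=F(\sigma\omega)$, $\cL_\omega V(\omega)\subseteq V(\sigma\omega)$, and for some $\gamma>0$, almost surely,
$$
\liminf_{n\to\infty}\tfrac1n\log g(\cL^{(n)}_\omega,F(\omega))>\lambda+\gamma,\qquad
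\limsup_{n\to\infty}\tfrac1n\log\Vert\cL^{(n)}_\omega x\Vert<\lambda-\gamma\quad(x\in V(\omega)).
$$
\end{thm}

These results have two limitations. The first is that they stop at $\kappa$. If a random operator of rank one is added to $\operatorname{diag}(2,\frac12)$ on $\ell^2\oplus\ell^2$, they say nothing about rates between $-\log2$ and $\log2$. The theorem of Bowen, Hayes and Lin \cite{BHL} does without compactness, but it requires a trace and concerns the distribution of the exponents with respect to that trace.

The second limitation is that there must be a cocycle. An elliptic equation on a cylinder has an ill-posed Cauchy problem, and a lattice operator of infinite range has no transfer matrix. For periodic coefficients, Floquet theory gets around this with the analytic Fredholm theorem \cite{Ku,Ta}. For ergodic operators of infinite range, the absence of a cocycle is a recognised obstacle, surveyed in \cite[Section 1.1]{LWYZ}. For the Aubry duals of analytic one-frequency Schr\"odinger operators, Ge, Jitomirskaya, You and Zhou \cite{GJYZ} defined exponents as limits along finite range approximations, and Ge and Jitomirskaya constructed a limiting centre cocycle. Li, Wang, You and Zhou \cite{LWYZ} constructed a centre bundle over a general base when the potential is small.

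We treat both limitations at once by working with the equation itself.

\begin{defn}\label{kernels}
A \textit{kernel} on $X$ is a strongly measurable family $H_\omega(n,m)\in\mathcal B(X)$, $n,m\in\Z$, with $H_{\sigma\omega}(n,m)=H_\omega(n+1,m+1)$. It acts on sequences by $(H_\omega u)(n)=\sum_mH_\omega(n,m)u(m)$. For an open interval $I\subseteq\R$, let $\cA(I)$ be the algebra of kernels such that for each $\lambda\in I$ there is a tempered $C$ with
$$
\Vert H_\omega(n,m)\Vert\leq C(\sigma^n\omega)e^{\lambda(n-m)}.
$$
Let $\cA_b(I)$ be the subalgebra where each $C$ may be taken constant.

A rate $\lambda\in I$ is \textit{regular} for $H\in\cA(I)$ if $H$ has an inverse $G^\lambda\in\cA(J)$ for some open interval $J\ni\lambda$. The remaining rates form the spectrum $\Sigma(H)$. The \textit{essential spectrum} $\Se(H)$ is defined in the same way, with inverses taken modulo the ideal of kernels whose entries are compact. A \textit{gap} is a component of $I\setminus\Se(H)$.
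\end{defn}

A cocycle is identified with the kernel $(H_\omega u)(n)=u(n)-\cL_{\sigma^{n-1}\omega}u(n-1)$ in $\cA(\R)$. Its regular rates are those at which it has a tempered exponential dichotomy (Lemma \ref{dichotomy}). Its essential spectrum is unchanged by compact perturbations.

For $a\leq b$, write $\cS[a,b]$ for the space of sequences in $X$ with $\Vert u(n)\Vert\leq(e^{an}+e^{bn})e^{o(|n|)}$, and put $\cS_\lambda=\cS[\lambda,\lambda]$. Let $(Su)(n)=u(n+1)$. The \textit{Oseledets space} at the rate $\lambda$ is
$$
\cE_\lambda(\omega)=\{u\in\cS_\lambda:H_\omega u=0\}.
$$
Our first result is an ergodic counterpart of the analytic Fredholm theorem.

\begin{thm}\label{main}
Let $H\in\cA(I)$ have $\Se(H)=\emptyset$, and suppose that some rate in $I$ is regular. Then $\Sigma(H)$ has no accumulation point in $I$, and the following hold almost surely.
\begin{enumerate}
\item[(i)] For $\lambda\in I$, the space $\cE_\lambda(\omega)$ has a constant finite dimension $m_\lambda$ and a measurable basis, and $S\cE_\lambda(\omega)=\cE_\lambda(\sigma\omega)$. Moreover $m_\lambda>0$ exactly when $\lambda\in\Sigma(H)$.
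\item[(ii)] For $[a,b]\subset I$, the solutions of $H_\omega u=0$ in $\cS[a,b]$ form the space $\bigoplus_{a\leq\lambda\leq b}\cE_\lambda(\omega)$.
\item[(iii)] For $\lambda\in\Sigma(H)$ there are integers $r_n=r_n(\omega)=o(|n|)$ such that every nonzero $u\in\cE_\lambda(\omega)$ satisfies
$$
\lim_{n\to\pm\infty}\tfrac1n\log\max_{|k|\leq r_n}\Vert u(n+k)\Vert=\lambda.
$$
\end{enumerate}
\end{thm}

When these conclusions hold we say that $H$ \textit{decomposes} on $I$, and we call the points of $\Sigma(H)$ its Lyapunov exponents. The window in (iii) is needed because a solution may vanish at individual sites. For cocycles it can be removed, and the whole space splits.

\begin{thm}\label{cocycle}
Let $I$ be a gap of a cocycle $\cL$ which contains a regular rate. Then $\Sigma(\cL)$ has no accumulation point in $I$. Let $a<b$ be regular rates in $I$, and let $\lambda_1>\dots>\lambda_r$ be the exponents between them. There is an equivariant decomposition
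$$
X=U(\omega)\oplus E_1(\omega)\oplus\dots\oplus E_r(\omega)\oplus V(\omega)
$$
with strongly measurable tempered projections, such that almost surely:
\begin{itemize}
\item $\dim E_i=m_{\lambda_i}$, the cocycle is invertible on $E_i$, and $\frac1n\log\Vert\cL^{(n)}_\omega x\Vert\to\lambda_i$ as $n\to\pm\infty$, uniformly on the unit sphere of $E_i(\omega)$;
\item the cocycle is invertible on $U$, and $\liminf_{n\to\infty}\frac1n\log g(\cL^{(n)}_\omega,U(\omega))>b$;
\item $V(\omega)=\{x:\limsup_{n\to\infty}\frac1n\log\Vert\cL^{(n)}_\omega x\Vert\leq a\}$.
\end{itemize}
Conversely, if $\cL$ has dichotomies at rates $a<b$ whose projections differ by finite rank, then $[a,b]$ lies in a gap. The interval $(\kappa,\infty)$ is a gap.
\end{thm}

Both $U$ and $V$ may have infinite dimension. The rates available to a cocycle therefore fall into three classes:
\begin{itemize}
\item those in the essential spectrum, across which no splitting with a finite dimensional middle part exists;
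\item those in a gap with no regular rate, where there is no dichotomy at all;
\item those in a gap with a regular rate, where the Oseledets theorem holds in full.
\end{itemize}
The classical theory describes the top gap, in which all large rates are regular. In other gaps there is no automatic supply of regular rates, and our next two theorems provide one.

Suppose that $X=\C^d$ and $H\in\cA_b(I)$. For $\lambda\in I$, the kernel $H_\lambda(n,m)=e^{-\lambda(n-m)}H(n,m)$ is bounded on $\ell^2(\Z,\C^d)$. With the trace $\tau(A)=\int\tr A_\omega(0,0)\,d\mathbb P$, its logarithmic Fuglede--Kadison determinant is
$$
D(\lambda)=\tau(\log|H_\lambda|)\in[-\infty,\infty).
$$

\begin{thm}\label{jensen}
Let $H\in\cA_b(I)$ be a kernel on $\C^d$, and suppose that $D(\lambda)>-\infty$ for one $\lambda\in I$. Then $H$ decomposes on $I$. The function $D$ is finite, convex and piecewise affine with integer slopes, and
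$$
D''=\sum_{\lambda\in\Sigma(H)}m_\lambda\,\delta_\lambda .
$$
\end{thm}

Over a single point this is Jensen's formula on an annulus. The link between determinants and exponents is due to Deninger \cite{De} in the case of finite range. For the duals of one-frequency operators the last assertion corresponds to Avila's quantisation of acceleration \cite{Av} and the multiplicative Jensen formula of \cite{GJYZ}.

A subset of $\C$ is \textit{polar} if it has logarithmic capacity zero. Such a set has Hausdorff dimension zero. Call a kernel $K$ \textit{collectively compact} if for each $n$ the set $\{K_\omega(n,0)x:\omega\in\Omega,\ \Vert x\Vert\leq1\}$ is relatively compact.

\begin{thm}\label{weyl}
Let $X$ be complex and have the approximation property. Let $H,K\in\cA(I)$, where $\Se(H)=\emptyset$ and $K$ is collectively compact. Suppose that, for some open interval $J\subseteq I$, both kernels lie in $\cA_b(J)$ and $H$ is invertible in $\cA_b(J)$. Then $H+zK$ decomposes on $I$ for all $z\in\C$ outside a polar set.
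\end{thm}

In particular, let $\cL$ be a bounded cocycle with a uniform dichotomy at one rate of a gap, and let $K_\omega$ be collectively compact. Then Theorem \ref{cocycle} applies to $\cL+zK$ across that gap for all $z$ outside a polar set, however large $z$ is. The appendix shows that every compact polar set not containing $0$ occurs as the exceptional set.

The next two results concern equations with no cocycle. They assume no smallness and nothing about the base beyond ergodicity.

\begin{cor}\label{longrange}
Let $h_\omega$ be a self-adjoint kernel on $\C^d$ with $\Vert h_\omega(n,m)\Vert\leq Ce^{-s|n-m|}$ for constants $C,s>0$, and let $\mathcal N$ be its density of states. Then $h-E$ decomposes on $(-s,s)$ whenever $\int\log|E-t|\,d\mathcal N(t)>-\infty$, which holds for all $E\in\C$ outside a polar subset of $\R$. If such an $E$ is real, then $m_{-\lambda}=m_\lambda$, and every regular $b\in(0,s)$ satisfies the Thouless formula
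$$
\sum_{0<\lambda<b}m_\lambda\lambda=\int\log|E-t|\,d\mathcal N(t)-D(b)+bD'(b).
$$
\end{cor}

For the dual of an analytic one-frequency Schr\"odinger operator, the integral is the Lyapunov exponent of the original operator, so no energy is exceptional.

\begin{cor}\label{cylinder}
Let $Y$ be a closed Riemannian manifold, and let $W_\omega(t,y)$ be a bounded, jointly measurable potential on $\R\times Y$ with $W_{\sigma\omega}(t,y)=W_\omega(t+1,y)$. Regard functions on $\R\times Y$ as sequences in $X=L^2([0,1)\times Y)$. For every $E\in\C$ outside a polar set, there is a closed discrete set $\Sigma_E\subset\R$ such that the solutions of
$$
-\Delta u+W_\omega u=Eu
$$
satisfy (i)--(iii) of Theorem \ref{main}, with $I=\R$ and $\Sigma_E$ in place of $\Sigma(H)$. At each $\lambda\notin\Sigma_E$ the equation has a Green's function in $\cA(J)$ for some $J\ni\lambda$.
\end{cor}

The proof of Theorem \ref{main} applies Theorem \ref{classical} to the shift on solutions over a half-line, so it does not reprove the classical result. The proof of Theorem \ref{jensen} rests on a different mechanism. A second difference of $D$ bounds the exponentially weighted norm of an orthogonal projection. At a point where $D$ is differentiable, this bound is strong enough to produce a Green's function. Since $D$ is convex, such points are dense.

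\section{Tempered kernels}

All statements hold on an invariant set of full measure. The symbols $C(\omega)$ and $\gamma$ denote a tempered function and a positive constant, which may change from line to line. Write $\chi_k$ for multiplication by the indicator of $[k,\infty)$, and $\chi=\chi_0$. The sequence equal to $x$ at $m$ and to zero elsewhere is $\delta_mx$. Covariance reads $H_{\sigma\omega}S=SH_\omega$.

The following criteria are standard, and the second is due to Tanny \cite{Tn}.

\begin{lem}\label{tempered}
A measurable $C:\Omega\to[1,\infty)$ is tempered in either of these cases:
\begin{enumerate}
\item[(a)] $\log C\circ\sigma-\log C$ has integrable positive part or integrable negative part;
\item[(b)] $\log C(\sigma^n\omega)=O(|n|)$ almost surely.
\end{enumerate}
\end{lem}
\begin{proof}
In case (a), Birkhoff's theorem shows that $\frac1n\log C(\sigma^n\omega)$ converges in $[-\infty,\infty]$ as $n\to\pm\infty$. It tends to zero in probability, so the limits vanish. In case (b), choose $M$ so that
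$$
\Omega_0=\{\omega:\log C(\sigma^n\omega)\leq M(1+|n|)\text{ for all }n\}
$$
has positive measure. There are times $k_n=n+o(|n|)$ with $\sigma^{k_n}\omega\in\Omega_0$, and then $\log C(\sigma^n\omega)\leq M(1+|n-k_n|)$.
\end{proof}

A tempered $C$ is bounded by $\sup_ne^{-\epsilon|n|}C\circ\sigma^n$, which is tempered and changes by a factor at most $e^\epsilon$ at each step. As $I$ is open, it follows that for $H\in\cA(I)$ and $[a,b]\subset I$,
\begin{equation}\label{decay}
\Vert H_\omega(n,m)\Vert\leq C(\sigma^k\omega)e^{c(n-m)-\gamma|n-m|}
\end{equation}
for all $c\in[a,b]$ and all $k$ between $n$ and $m$ inclusive. Hence $\cA(I)$ is indeed an algebra, the kernels with compact entries form an ideal, and $\cA(I)$ acts on $\cS[a,b]$ by absolutely convergent sums. If $\lambda$ is regular, then $G^\lambda_\omega$ inverts $H_\omega$ on $\cS_\lambda$, so $G^\lambda$ is unique.

Given kernels $A_1$ and $A_2$, let $A_1\vee A_2$ agree with $A_1$ when $n\geq m$ and with $A_2$ when $n<m$. Directly from the definition,
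\begin{equation}\label{splice}
A_1\in\cA(J_1),\quad A_2\in\cA(J_2)\quad\Longrightarrow\quad A_1\vee A_2\in\cA\big((\inf J_1,\sup J_2)\big).
\end{equation}
An inverse modulo kernels with compact entries is called a \textit{parametrix}.

\begin{lem}\label{parametrix}
If $[a,b]\subset I\setminus\Se(H)$, then $H$ has a parametrix $B\in\cA(J)$ for some $J\supset[a,b]$. For each regular $c\in[a,b]$, the entries of $G^c-B$ are compact.
\end{lem}
\begin{proof}
Parametrices $B_1,B_2$ on overlapping intervals differ by a kernel with compact entries. If the first interval lies to the left of the second, then by \eqref{splice} $B_1\vee B_2$ is a parametrix on their union. Apply this along a finite cover of $[a,b]$. The last assertion holds because $G^c$ is itself a parametrix near $c$.
\end{proof}

For $a\leq b$ in $I$, put $w(n)=\min\{e^{-an},e^{-bn}\}$. Let $Z=Z[a,b]\subset\cS[a,b]$ be the separable Banach space with norm
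$$
\Vert u\Vert_Z=\sum_nw(n)\Vert u(n)\Vert .
$$
On this space $\Vert S\Vert\leq e^b$ and $\Vert S^{-1}\Vert\leq e^{-a}$, and $\Vert u(n)\Vert\leq\Vert S^nu\Vert_Z$. We shall make repeated use of the commutator
$$
\Gamma_\omega=H_\omega\chi-\chi H_\omega .
$$

\begin{lem}\label{commutator}
Let $c\in[a,b]$, and let $A\in\cA(J)$ for some $J\ni c$. Then
\begin{equation}\label{corner}
\Vert(A\Gamma)_\omega(n,m)\Vert\leq C(\omega)e^{cn-\gamma(|n|+|m|)}w(m).
\end{equation}
Thus $A\Gamma$ maps $\cS[a,b]$ into $Z\cap\cS_c$, and is a strongly measurable tempered family of operators on $Z$. These operators are compact if the entries of $A$ are compact.
\end{lem}
\begin{proof}
The entry $\Gamma(n,m)$ vanishes unless $n\geq0>m$ or $m\geq0>n$, and then $|n-m|=|n|+|m|$. Apply \eqref{decay} with $k=0$, using the rate $a$ in the first case and $b$ in the second. This gives \eqref{corner} for $A=1$. For general $A$, multiply by the bound \eqref{decay} for $A$ and sum.

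Since $w(n)e^{cn}\leq1$, the blocks of $A\Gamma$ are summable in the operator norm of $Z$. If the entries of $A$ are compact, then each block is a norm convergent sum of compact operators. The assertions follow.
\end{proof}

A cocycle has a \textit{dichotomy} at $\lambda$ if there are strongly measurable projections $P_\omega$ with $P_{\sigma\omega}\cL_\omega=\cL_\omega P_\omega$, such that $\cL_\omega:\ker P_\omega\to\ker P_{\sigma\omega}$ is bijective and, for $n\geq0$,
\begin{equation}\label{dich}
\Vert\cL^{(n)}_\omega P_\omega\Vert\leq C(\omega)e^{(\lambda-\gamma)n},\qquad
\Vert\cL^{(-n)}_\omega(1-P_\omega)\Vert\leq C(\omega)e^{-(\lambda+\gamma)n}.
\end{equation}
The backward iterates are taken within $\ker P$. They are strongly measurable, since preimages can be approximated from a countable dense set. The dichotomy is \textit{uniform} if $C$ is constant. The correspondence between dichotomies and Green's functions is classical (see \cite{DZZ} for the tempered theory), and we record the version we need.

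\begin{lem}\label{dichotomy}
A rate $\lambda$ is regular for a cocycle if and only if the cocycle has a dichotomy at $\lambda$. The projection is then $P^\lambda_\omega=G^\lambda_\omega(0,0)$. Each decomposition in Theorem \ref{classical} is a dichotomy.
\end{lem}
\begin{proof}
Given a dichotomy, an inverse is defined by $G(n,0)=\cL^{(n)}P$ for $n\geq0$ and $G(n,0)=-\cL^{(n)}(1-P)$ for $n<0$.

Conversely, let $G=G^\lambda$, $P_n=G(n,n)$ and $\cL_{m\to n}=\cL^{(n-m)}_{\sigma^m\omega}$. Iterating the identities $HG=GH=1$ gives
\begin{gather*}
G(n,m)=\cL_{m\to n}P_m=P_n\cL_{m\to n}\qquad(n\geq m),\\
\cL_{n\to m}G(n,m)=P_m-1,\qquad G(n,m)\cL_{n\to m}=P_n-1\qquad(n<m).
\end{gather*}
The sequence $u=\chi_mG(\cdot,m)x$ has $Hu=\delta_mP_mx$. Evaluating $u=GHu$ at $m$ gives $P_m=P_m^2$. For $n<m$, the sequence $u=(1-\chi_n)G(\cdot,m)x$ has $Hu=-\delta_nG(n,m)x$. Evaluating $u=GHu$ at $n$ gives $P_nG(n,m)=0$. So $-G(n,m)$ inverts $\cL_{n\to m}:\ker P_n\to\ker P_m$, and \eqref{dich} follows from \eqref{decay}.

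In the setting of Theorem \ref{classical}, put
$$
C_1(\omega)=\sup_{n\geq0}e^{-(\lambda-\gamma)n}\Vert\cL^{(n)}_\omega|_{V(\omega)}\Vert,\qquad
C_2(\omega)=\sup_{n\geq0}\frac{e^{(\lambda+\gamma)n}}{g(\cL^{(n)}_\omega,F(\omega))},
$$
where a function attached to a zero space is taken to be $1$. Both are finite, the first by uniform boundedness. Each of $\log C_1-\log C_1\circ\sigma$ and $\log C_2\circ\sigma-\log C_2$ is at most $\log^+\Vert\cL\Vert$ plus a constant. So $C_1$ and $C_2$ are tempered by Lemma \ref{tempered}(a), and \eqref{dich} holds with a smaller $\gamma$.
\end{proof}

\section{Solutions between two regular rates}

In this section $H\in\cA(I)$ and $\Se(H)=\emptyset$. For regular rates $a<b$, put
$$
\cE(\omega)=\{u\in\cS[a,b]:H_\omega u=0\},\qquad\Theta_\omega=(G^b_\omega-G^a_\omega)\Gamma_\omega .
$$
The operator $\Theta$ plays the part of a sum of residues.

\begin{lem}\label{residue}
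The operator $\Theta_\omega$ is a projection of finite rank from $Z$ onto $\cE(\omega)$, and
\begin{equation}\label{tight}
w(n)\Vert u(n)\Vert\leq C(\omega)e^{-\gamma|n|}\Vert u\Vert_Z\qquad(u\in\cE(\omega)).
\end{equation}
If $\cE(\omega)=0$ almost surely, then every rate in $[a,b]$ is regular.
\end{lem}
\begin{proof}
For $u\in\cS[a,b]$ we have $\Theta u\in Z$ and $H\Theta u=\Gamma u-\Gamma u=0$. If $Hu=0$, then $\Gamma u=H\chi u=-H(1-\chi)u$. Since $\chi u\in\cS_b$ and $(1-\chi)u\in\cS_a$, this gives
$$
\chi u=G^b\Gamma u,\qquad(1-\chi)u=-G^a\Gamma u .
$$
So $u=\Theta u$. Thus $\Theta$ is a projection onto $\cE$, and \eqref{tight} follows from \eqref{corner}. With $B$ as in Lemma \ref{parametrix}, $\Theta=(G^b-B)\Gamma-(G^a-B)\Gamma$ is compact by Lemma \ref{commutator}, so its rank is finite.

The columns of $G^b-G^a$ take values in $\cE$. If $\cE=0$, then $G^a=G^b$, and \eqref{splice} places this kernel in $\cA(J)$ for some $J\supset[a,b]$.
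\end{proof}

\begin{lem}\label{dense}
If the regular rates are dense in $I$, then $H$ decomposes on $I$. If $a<\lambda<b$ with $a$ and $b$ regular, then $\frac1n\log\Vert S^nu\Vert_Z\to\lambda$ as $n\to\pm\infty$, uniformly on the unit sphere of $\cE_\lambda(\omega)$.
\end{lem}
\begin{proof}
Fix regular rates $a<b$. Applying $\Theta_\omega$ to a countable dense subset of $Z$ gives a measurable dense sequence in $\cE(\omega)$. Since $S\cE(\omega)=\cE(\sigma\omega)$, the dimension of $\cE$ is constant. Normalising members of this sequence, we may choose a measurable basis of unit vectors, each at distance more than $\frac12$ from the span of its predecessors. In this basis the norm is uniformly equivalent to the Euclidean norm, and $S$ is a bounded matrix cocycle with bounded inverse.

The two-sided theorem of Oseledets \cite{Os} gives a measurable equivariant splitting $\cE=\bigoplus_i\cE^i$ and distinct exponents $\lambda_i\in[a,b]$ such that $\frac1n\log\Vert S^nu\Vert_Z\to\lambda_i$ as $n\to\pm\infty$, uniformly on the unit sphere of $\cE^i$. As $\Vert u(n)\Vert\leq\Vert S^nu\Vert_Z$, we have $\cE^i\subset\cS_{\lambda_i}$. In particular $\lambda_i$ is not regular.

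If $a<a'\leq b'<b$ and $u\in\cS[a',b']$, then summing over $k$ in $\sum_kw(k)\Vert u(n+k)\Vert$ gives
\begin{equation}\label{shiftbound}
\Vert S^nu\Vert_Z\leq(e^{a'n}+e^{b'n})e^{o(|n|)}.
\end{equation}
So a solution in $\cS[a',b']$ has components only in those $\cE^i$ with $\lambda_i\in[a',b']$. Hence $\cE_{\lambda_i}=\cE^i$, and $\cE_\lambda=0$ for every other $\lambda\in(a,b)$. By density, such a $\lambda$ lies between regular rates $a',b'$ that enclose no $\lambda_i$, so it is regular by Lemma \ref{residue}. Exhausting $I$ by intervals $[a,b]$ proves discreteness, (i) and (ii).

For (iii), apply \eqref{tight} to $S^nu\in\cE(\sigma^n\omega)$. If $r_n$ is a suitable constant multiple of $1+\log C(\sigma^n\omega)$, rounded up, then the sites $|k|>r_n$ carry at most half of $\Vert S^nu\Vert_Z$. So $\Vert S^nu\Vert_Z$ and $\max_{|k|\leq r_n}\Vert u(n+k)\Vert$ agree up to a factor $e^{O(r_n)}=e^{o(|n|)}$.
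\end{proof}

\section{Continuing a Green's function across a gap}

A single regular rate allows us to build an auxiliary cocycle to which Theorem \ref{classical} applies. The device of inserting a projection only on a set of positive measure is taken from \cite{Lee}. The shift on a weighted space of solutions is also used in \cite{LWYZ}.

\begin{lem}\label{continue}
Let $H\in\cA(I)$ have $\Se(H)=\emptyset$, and let $b\in I$ be regular. Then all but countably many rates in $I$ are regular.
\end{lem}
\begin{proof}
The reflected kernel $H_\omega(-n,-m)$ is covariant over $\sigma^{-1}$ and has the opposite rates. So it suffices to fix $a<b$ in $I$ and consider rates in $(a,b)$. With $Z=Z[a,b]$, define
$$
Z^+(\omega)=\{u\in Z:\chi H_\omega u=0\},\qquad\Pi_\omega=1-\chi+G^b_\omega\Gamma_\omega .
$$
For $u\in Z$ we have $H\Pi u=(1-\chi)Hu$, so $\Pi u\in Z^+$. If $u\in Z^+$, then $\Gamma u=H\chi u$, so $\Pi u=u$. Thus $\Pi_\omega$ is a strongly measurable bounded projection onto $Z^+(\omega)$. Also $SZ^+(\omega)\subseteq Z^+(\sigma\omega)$.

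Choose a set $\Omega_0$ of positive measure on which $\Vert\Pi_\omega\Vert$ is bounded, and define a bounded cocycle on $Z$ by
$$
T_\omega=\begin{cases}S\Pi_\omega&\text{if }\omega\in\Omega_0,\\S&\text{otherwise.}\end{cases}
$$
On $Z^+(\omega)$ it agrees with $S$. If $t\geq0$ is the first time at which $\sigma^t\omega\in\Omega_0$, then
\begin{equation}\label{iterate}
T^{(n)}_\omega=S^{n-t}\,\Pi_{\sigma^t\omega}\,S^t\qquad(n>t).
\end{equation}

We claim that $\kappa(T)\leq a$. With $B$ as in Lemma \ref{parametrix}, write
$$
\Pi=(1-\chi+B\Gamma)+(G^b-B)\Gamma .
$$
The second term is compact. By \eqref{corner} with $c=a$, the first maps $Z$ boundedly into $Z[a,a]$. Since $\Vert S^nu\Vert_Z\leq e^{an}\Vert u\Vert_{Z[a,a]}$, the claim follows from \eqref{iterate}.

By Theorem \ref{classical} and Lemma \ref{dichotomy}, for all but countably many $\lambda\in(a,b)$ the cocycle $T$ has a dichotomy $P_\omega$ at $\lambda$. Fix such a $\lambda$, and take $\gamma$ in \eqref{dich} so small that $[\lambda-\gamma,\lambda+\gamma]\subset(a,b)$. Put $F(\omega)=\ker P_\omega$. For each of the infinitely many $n>0$ with $\sigma^{-n}\omega\in\Omega_0$,
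$$
F(\omega)=T^{(n)}_{\sigma^{-n}\omega}F(\sigma^{-n}\omega)\subseteq S^nZ^+(\sigma^{-n}\omega).
$$
The members of the last space solve $H_\omega u=0$ on $[-n,\infty)$. Hence $F(\omega)\subseteq\ker H_\omega$, and $T=S$ on $F$.

For $x\in X$, let $u=G^b_\omega(\cdot,-1)x$. Then $\Vert u\Vert_Z\leq C(\omega)\Vert x\Vert$ and $Hu=\delta_{-1}x$, so $u\in Z^+$. The sequence $v=P_\omega u$ differs from $u$ by a member of $F$. Therefore $Hv=\delta_{-1}x$ and $v\in Z^+$. By \eqref{dich},
\begin{align*}
\Vert v(n)\Vert&\leq\Vert T^{(n)}_\omega P_\omega u\Vert_Z\leq C(\omega)e^{(\lambda-\gamma)n}\Vert x\Vert&&(n\geq0),\\
\Vert v(n)\Vert&\leq\Vert u(n)\Vert+\Vert S^n(1-P_\omega)u\Vert_Z\leq C(\omega)e^{(\lambda+\gamma)n}\Vert x\Vert&&(n<0).
\end{align*}
Setting $G_\omega(n,-1)x=v(n)$ and extending by covariance defines $G\in\cA((\lambda-\gamma,\lambda+\gamma))$ with $HG=1$.

It remains to show that $H_\omega$ is injective on $\cS_\lambda$, for then $H(GH-1)=0$ gives $GH=1$. Let $u\in\cS_\lambda$ solve $H_\omega u=0$. The vectors $u_n=S^nu\in Z^+(\sigma^n\omega)$ form a full orbit of $T$, and $\Vert u_n\Vert_Z\leq e^{\lambda n+o(|n|)}$ by \eqref{shiftbound}. For every $n\geq0$,
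$$
u=T^{(n)}_{\sigma^{-n}\omega}P_{\sigma^{-n}\omega}u_{-n}+T^{(-n)}_{\sigma^n\omega}(1-P_{\sigma^n\omega})u_n .
$$
Both terms tend to zero by \eqref{dich}, so $u=0$.
\end{proof}

\section{A Jensen formula for ergodic determinants}

In this section $X=\C^d$ and $H\in\cA_b(I)$. Replacing $H$ by $H_\lambda$ translates all rates by $-\lambda$, so we assume that $0\in I$ and work at that rate. Norms of sequences are taken in $\ell^2(\Z,\C^d)$. Let $N$ be the position operator, $(Nu)(n)=nu(n)$. For $\Lambda=[-L,L]\cap\Z$, let $M_L$ be the restriction of $H_\omega$ to sequences supported in $\Lambda$. Its values are not truncated. Put
$$
F_L(\lambda)=\log\det|e^{-\lambda N}M_L| .
$$
Since $\Lambda$ is symmetric, $F_L(\lambda)$ is also the logarithmic determinant of the modulus of the corresponding restriction of $H_\lambda=e^{-\lambda N}He^{\lambda N}$.

The limit in the next lemma is a form of Szeg\H o's theorem; compare \cite{LT}.

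\begin{lem}\label{szego}
For each $\lambda\in I$, almost surely $F_L(\lambda)/(2L+1)\to D(\lambda)$. The function $D$ is convex, and is either finite on $I$ or identically $-\infty$. If it is finite, then almost surely $H_\omega$ is injective on $\ell^2$ and
\begin{equation}\label{carleman}
\Vert u\Vert\leq e^{o(L)}\min\{\Vert H_\omega u\Vert,\Vert H_\omega^*u\Vert\}
\end{equation}
uniformly over all $u$ supported in $[-L,L]$.
\end{lem}
\begin{proof}
It suffices to prove the limit at $\lambda=0$. Let $Q=H^*H$ and $Q_L=M_L^*M_L=1_\Lambda Q1_\Lambda$. Let $\nu$ be the spectral measure of $Q$ with respect to $\tau$, and $\nu_L$ the eigenvalue counting measure of $Q_L$ divided by $2L+1$. The trace norm of $[Q,1_\Lambda]$ is bounded in $L$, so $\tr Q_L^k=\tr(1_\Lambda Q^k)+O_k(1)$. Birkhoff's theorem now gives $\nu_L\to\nu$ weakly, whence
$$
\limsup_{L\to\infty}\int\log t\,d\nu_L\leq\int\log t\,d\nu=2D(0).
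$$
Suppose that $D(0)>-\infty$. Then $\nu\{0\}=0$, so the projection onto $\ker H_\omega$ has zero trace and vanishes. Apply Jensen's inequality to the spectral measure of $Q$ at each eigenvector of $Q_L$, and sum. This gives $\log\det Q_L\geq\tr(1_\Lambda\log Q)$, and Birkhoff's theorem supplies the matching lower bound.

By the Cauchy--Binet formula, $e^{2F_L(\lambda)}$ is a sum of exponentials in $\lambda$ with nonnegative coefficients. So $F_L$ is convex, and so is $D$. A convex function on an open interval with values in $[-\infty,\infty)$ is either finite or identically $-\infty$.

Finally, let $D$ be finite and let $q_L$ be the least eigenvalue of $Q_L$. For $\delta>0$,
$$
\frac{\log q_L-\log\delta}{2L+1}\geq\int\log\frac t{t+\delta}\,d\nu_L\longrightarrow\int\log\frac t{t+\delta}\,d\nu .
$$
The right side tends to zero with $\delta$, so $\log q_L=o(L)$. This proves \eqref{carleman} for $H$. Since $\tau$ is a trace, $HH^*$ also has spectral measure $\nu$, and the same argument applies to $H^*$.
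\end{proof}

For the rest of the section $D$ is finite, so $M_L$ is injective. Let $\Pi_L$ be the orthogonal projection onto its range. The next estimate converts flatness of the determinant into locality.

\begin{lem}\label{local}
Let $\eta>0$ satisfy $\pm\eta\in I$, and put $\Delta_L=F_L(\eta)+F_L(-\eta)-2F_L(0)\geq0$. Then
$$
\Vert\Pi_L(n,m)\Vert\leq e^{\Delta_L-\eta|n-m|}.
$$
\end{lem}
\begin{proof}
Write $M=M_L$, and take polar decompositions $M_\pm=e^{\mp\eta N}M=V_\pm|M_\pm|$, where $V_\pm$ are isometries. Then
$$
M^*M=M_-^*M_+=|M_-|\,V_-^*V_+\,|M_+| .
$$
Thus $V_-^*V_+$ is a square contraction whose determinant has modulus $e^{-\Delta_L}$. All its singular values are therefore at least $e^{-\Delta_L}$. Since $\Pi_L=M(M^*M)^{-1}M^*$,
$$
e^{-\eta N}\Pi_Le^{\eta N}=M_+(M^*M)^{-1}M_-^*=V_+(V_-^*V_+)^{-1}V_-^*
$$
has norm at most $e^{\Delta_L}$. This proves the bound for $n\leq m$, and self-adjointness gives the rest.
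\end{proof}

\begin{lem}\label{green}
Every point at which $D$ is differentiable is a regular rate.
\end{lem}
\begin{proof}
Let the point be $0$. Choose $\eta>0$ with $\pm\eta\in I$ and
$$
D(\eta)+D(-\eta)-2D(0)<\eta/8 .
$$
Then almost surely $\Delta_L\leq\eta L/4$ for large $L$. In this proof $C_0$ denotes constants independent of $L$, $m$ and $n$.

Let $|m|\leq L/4$ and $\Vert x\Vert=1$, and put $v=(1-\Pi_L)\delta_mx$. By Lemma \ref{local},
$$
\Vert v(n)\Vert\leq e^{\eta L/4-\eta|n-m|}.
$$
The entries of $H^*$ decay at a rate greater than $\eta$, so $H^*v$ obeys the same bound up to a constant. Moreover $H^*v$ vanishes on $\Lambda$, because $v$ is orthogonal to the range of $M_L$. Outside $\Lambda$ we have $|n-m|>3L/4$. Hence
$$
\Vert(1-1_\Lambda)v\Vert+\Vert H^*v\Vert\leq C_0e^{-\eta L/2},\qquad\text{and so}\qquad\Vert H^*1_\Lambda v\Vert\leq C_0e^{-\eta L/2}.
$$
By \eqref{carleman}, there is an $L_0(\omega)$, independent of $m$ and $x$, such that $\Vert v\Vert\leq e^{-\eta L/3}$ for $L\geq L_0$.

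The operator $Y_{L,m}=(M_L^*M_L)^{-1}M_L^*\delta_m$ takes $\C^d$ to sequences supported in $\Lambda$, and $HY_{L,m}=\Pi_L\delta_m$. Thus
$$
\Vert HY_{L,m}-\delta_m\Vert\leq e^{-\eta L/3}\qquad\text{for }L\geq L_1:=\max\{L_0,4|m|\}.
$$
Apply \eqref{carleman} again. After increasing $L_0$, we have for $L\geq L_1$
$$
\Vert Y_{L,m}\Vert\leq e^{\eta L/12},\qquad\Vert Y_{L+1,m}-Y_{L,m}\Vert\leq e^{-\eta L/4}.
$$
So $Y_{L,m}$ converges to an operator $G_\omega(\cdot,m)$ with $H_\omega G_\omega(\cdot,m)=\delta_m$ and norm at most $C_0e^{\eta L_1/12}$. For $|n|>L_1$, comparison with $Y_{|n|-1,m}$ gives $\Vert G_\omega(n,m)\Vert\leq C_0e^{-\eta|n|/4}$. Consequently, for all $n$,
\begin{equation}\label{crude}
\Vert G_\omega(n,m)\Vert\leq C_0e^{\eta L_1/3-\eta|n|/4}\leq C_0e^{\eta L_0/3}e^{2\eta|m|}e^{-\eta|n-m|/4}.
\end{equation}

The family $G$ is measurable. It is covariant because $H_\omega$ is injective on $\ell^2$. By \eqref{crude} and Lemma \ref{tempered}(b), the function $1+\sup_ne^{\eta|n|/4}\Vert G_\omega(n,0)\Vert$ is tempered. So $G\in\cA((-\eta/4,\eta/4))$ and $HG=1$. The columns of $GH-1$ lie in $\ell^2$ and are annihilated by $H$, so $GH=1$.
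\end{proof}

For a regular rate $c$, define
$$
\ind(c)=\sum_{n,m}\tr\big(\Gamma(n,m)G^c(m,n)\big).
$$
The sum converges absolutely by \eqref{decay}, and is unchanged when the rates are translated. It is a winding number of the kind used by Kitaev \cite{Ki}. Here the Green's function is only tempered, and need not be bounded or integrable.

\begin{lem}\label{slope}
If $D$ is differentiable at $c$, then $\ind(c)$ is almost surely an integer, equal to $D'(c)$.
\end{lem}
\begin{proof}
Take $c=0$, and put $G=G^0$ and $W_k=[H,\chi_k]G=H\chi_kG-\chi_k$. By \eqref{decay}, the entries $W_0(n,m)$ decay exponentially in $|n|+|m|$. So $W_0$ is of trace class, with trace $\ind(0)$, and
$$
\rho(\omega)=\sum_{n,m}(|n|+|m|)\Vert W_0(n,m)\Vert
$$
is finite. The operator $W_k$ at $\omega$ is the translate by $k$ of $W_0$ at $\sigma^k\omega$. Since
$$
\tr W_0-\tr W_1=\tr(H1_{\{0\}}G)-d=\tr(GH)(0,0)-d=0,
$$
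the function $\ind(0)$ is invariant, hence constant. The operators $\chi+W_0=H\chi G$ and $\chi$ are bounded idempotents. If two bounded idempotents on a Hilbert space differ by an operator of trace class, the trace of the difference is an integer \cite{Ka}. So $\ind(0)\in\Z$.

Differentiating the determinant gives $F_L'(0)=-\tr(N\Pi_L)$. We compare $\Pi_L$ with
$$
\widetilde\Pi=H1_\Lambda G=1_\Lambda+W_{-L}-W_{L+1},
$$
which is an idempotent with the same range. Both have finite rank and entries that decay exponentially in each index, so traces involving $N$ may be permuted cyclically. From $\Pi_L-\widetilde\Pi=\widetilde\Pi\Pi_L-\Pi_L\widetilde\Pi$ we obtain
$$
\tr\big(N(\Pi_L-\widetilde\Pi)\big)=\tr\big([N,\widetilde\Pi]\Pi_L\big)=\tr\big([N,W_{-L}-W_{L+1}]\Pi_L\big).
$$
The trace norm of $[N,W_k]$ is $O(\rho(\sigma^k\omega))$. Also $\tr(NW_k)=k\ind(0)+O(\rho(\sigma^k\omega))$, and $\tr(N1_\Lambda)=0$. Therefore
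$$
F_L'(0)=(2L+1)\ind(0)+O\big(\rho(\sigma^{-L}\omega)+\rho(\sigma^{L+1}\omega)\big).
$$
It follows that $F'_L(0)/(2L+1)\to\ind(0)$ in probability. On the other hand, the convex functions $F_L/(2L+1)$ converge to $D$ almost surely on a countable dense set. So their derivatives at $0$ converge to $D'(0)$.
\end{proof}

\section{Proof of main results}

\begin{proof}[Proof of Theorem \ref{main}]
The regular rates are dense by Lemma \ref{continue}, so Lemma \ref{dense} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cocycle}]
Discreteness follows from Theorem \ref{main}. Let $c<c'$ be regular rates in $I$. A solution $u\in\cS[c,c']$ has $\Gamma u=\delta_0u(0)$, so by Lemma \ref{residue},
\begin{equation}\label{evaluate}
u=(G^{c'}-G^c)(\cdot,0)\,u(0),\qquad\Vert u(0)\Vert\leq\Vert u\Vert_{Z[c,c']}\leq C(\omega)\Vert u(0)\Vert .
\end{equation}
Every sequence $(G^{c'}-G^c)(\cdot,0)x$ is such a solution. Hence $P^{c'}-P^c$ is a projection onto the space of initial values of these solutions. If two idempotents have an idempotent sum, their products vanish. Therefore $P^cP^{c'}=P^{c'}P^c=P^c$.

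Choose regular rates $b=c_0>\lambda_1>c_1>\dots>\lambda_r>c_r=a$, and set
$$
U=\ker P^b,\qquad E_i=\ran(P^{c_{i-1}}-P^{c_i}),\qquad V=\ran P^a .
$$
If $r=0$, then $P^a=P^b$ by \eqref{evaluate} and Theorem \ref{main}, and there are no spaces $E_i$. In either case we have an equivariant decomposition with strongly measurable tempered projections.

By \eqref{evaluate}, evaluation at $0$ is an isomorphism $\cE_{\lambda_i}(\omega)\to E_i(\omega)$ with tempered distortion, and it conjugates $S$ to $\cL_\omega$. So Lemma \ref{dense} gives the assertions about $E_i$. Those about $U$ and $V$ follow from \eqref{dich} at $b$ and at $a$.

For the converse, $B=G^a\vee G^b$ lies in $\cA(J)$ for some $J\supset[a,b]$. The identities in the proof of Lemma \ref{dichotomy} show that $HB$ and $BH$ are diagonal, with entries $1-(P^b-P^a)$. So $B$ is a parametrix.

By this and Theorem \ref{classical}, $(\kappa,\infty)$ lies in a gap. Suppose that $\kappa$ is finite and lies in the same gap. The first part of the theorem gives a regular $a<\kappa$ for which $1-P^a$ has finite rank. Then $\Vert\cL^{(n)}\Vert_c\leq\Vert\cL^{(n)}P^a\Vert$, so $\kappa<a$, a contradiction.
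\end{proof}

\begin{proof}[Proof of Theorem \ref{jensen}]
As $X$ has finite dimension, $\Se(H)=\emptyset$. By Lemma \ref{szego}, $D$ is finite and convex, so it is differentiable on a dense set. Lemmas \ref{green} and \ref{dense} show that $H$ decomposes on $I$. If $a<b$ are points of differentiability, then Lemmas \ref{slope} and \ref{residue} give
$$
D'(b)-D'(a)=\ind(b)-\ind(a)=\sum_m\tr\Theta(m,m)=\operatorname{rank}\Theta=\sum_{a<\lambda<b}m_\lambda .
$$
This identifies $D''$. The slopes are integers by Lemma \ref{slope}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weyl}]
Since $\Se(H+zK)=\Se(H)=\emptyset$, it suffices by Theorem \ref{main} to find one regular rate. A countable union of polar sets is polar, so we may restrict attention to a disc $|z|<R$.

Fix $a<b$ in $J$, and let $\mathcal W$ be the Banach algebra of kernels with norm
$$
\Vert A\Vert_{\mathcal W}=\sum_n\max\{e^{-an},e^{-bn}\}\esssup_\omega\Vert A_\omega(n,0)\Vert .
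$$
Then $\cA_b(J)\subset\mathcal W\subset\cA_b((a,b))$. Let $K'$ be the truncation of $K$ to finitely many diagonals, chosen so that $\Vert K-K'\Vert_{\mathcal W}$ is small. The entries of $K'$ map the unit ball into one compact set. By the approximation property, there are bounded maps $p:X\to\C^d$ and $q:\C^d\to X$ such that $qp$ is as close as we like to the identity on that set. We may thus write
$$
K=qpK'+K'',\qquad R\,\Vert K''\Vert_{\mathcal W}\Vert H^{-1}\Vert_{\mathcal W}<1 .
$$
For $|z|<R$, the inverse $G(z)=(H+zK'')^{-1}$ exists in $\mathcal W$ and is holomorphic in $z$. Define a kernel on $\C^d$ by
$$
h(z)=1+z\,pK'G(z)q .
$$
If $h(z)$ is invertible in $\cA(J')$ for an interval $J'\subset(a,b)$, then so is $H+zK$, with inverse
$$
G(z)\big(1-z\,q\,h(z)^{-1}pK'G(z)\big).
$$
Fix $c\in(a,b)$, and put $\phi(z)=\tau(\log|h(z)_c|)$. By Theorem \ref{jensen}, $h(z)$ has a regular rate in $(a,b)$ whenever $\phi(z)>-\infty$.

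The function $\phi$ is subharmonic, as in Brown's work \cite{Br}. To check this, write $A=h(z)_c$ and let $\epsilon>0$. The function
$$
\frac1{2L+1}\log\det\big(1_\Lambda(A^*A+\epsilon)1_\Lambda\big)
$$
is subharmonic in $z$, because the determinant is the squared norm of the exterior product of the holomorphic vectors $(Ae,\sqrt\epsilon\,e)$, where $e$ runs over a basis of the sequences supported in $\Lambda$. These functions are locally uniformly bounded. By the weak convergence in the proof of Lemma \ref{szego}, their expectations converge to $\tau\log(A^*A+\epsilon)$. This limit is continuous in $z$ and inherits the submean inequality. It decreases to $2\phi$ as $\epsilon\downarrow0$.

Since $\phi(0)=0$, the function $\phi$ is not identically $-\infty$, so $\{\phi=-\infty\}$ is polar \cite[Chapter 3]{Ra}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{longrange}]
For $H=h-E$, the spectral theorem gives $D(0)=\int\log|E-t|\,d\mathcal N(t)$. This potential is subharmonic in $E$ and finite off $\R$, so it is finite outside a polar subset of $\R$. Now apply Theorem \ref{jensen}. For real $E$ we have $(H_\lambda)^*=H_{-\lambda}$, so $D$ is even. Hence $m_{-\lambda}=m_\lambda$ and
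$$
D(b)=D(0)+\tfrac12m_0b+\sum_{0<\lambda<b}m_\lambda(b-\lambda).
$$
Subtracting $bD'(b)$ gives the formula.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cylinder}]
For an integer $s\geq2$, let $R_s=(s^2-\Delta)^{-1}$. This is convolution in $t$ with $(2\mu)^{-1}e^{-\mu|t|}$, where $\mu=(s^2-\Delta_Y)^{1/2}\geq s$. Hence
$$
\Vert R_s(n,m)\Vert\leq s^{-2}e^{-s\max\{|n-m|-1,\,0\}} .
$$
The entries of $R_s$ are nonrandom, and they are compact by Rellich's theorem. For large $s$, a Neumann series shows that $H=1+R_sW$ is invertible in $\cA_b((-1,1))$. Also $H\in\cA_b((-s,s))$ has the parametrix $1$. By Theorem \ref{weyl} with $K=-R_s$, the kernel
$$
H_{s,E}=1+R_s(W-s^2-E)
$$
decomposes on $(-s,s)$ for $E$ outside a polar set. Discard the union of these sets over all large $s$.

For $[a,b]\subset(-s,s)$, the equation $(s^2-\Delta)u=0$ has no nonzero solution in $\cS[a,b]$, as one sees by expanding in eigenfunctions of $\Delta_Y$. So the solutions of $H_{s,E}u=0$ in $\cS[a,b]$ are exactly the distributional solutions of the Schr\"odinger equation in that space. In particular, the sets $\Sigma(H_{s,E})$ are consistent as $s$ grows. Their union is $\Sigma_E$, and the Green's function at $\lambda\notin\Sigma_E$ is $G^\lambda R_s$ for any large $s>|\lambda|$.
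\end{proof}

\begin{thebibliography}{99}
\bibitem{Av} A.~Avila, Global theory of one-frequency Schr\"odinger operators, \textit{Acta Math.} 215 (2015).
\bibitem{BHL} L.~Bowen, B.~Hayes and Y.~Lin, A multiplicative ergodic theorem for von Neumann algebra valued cocycles, \textit{Comm. Math. Phys.} 384 (2021).
\bibitem{Br} L.~G.~Brown, Lidskii's theorem in the type II case, in \textit{Geometric methods in operator algebras}, Longman, 1986.
\bibitem{De} C.~Deninger, Determinants on von Neumann algebras, Mahler measures and Ljapunov exponents, \textit{J. Reine Angew. Math.} 651 (2011).
\bibitem{DZZ} D.~Dragi\v cevi\'c, W.~Zhang and L.~Zhou, Description of tempered exponential dichotomies by admissibility with no Lyapunov norms, arXiv:2206.06778.
\bibitem{GJYZ} L.~Ge, S.~Jitomirskaya, J.~You and Q.~Zhou, Multiplicative Jensen's formula and quantitative global theory of one-frequency Schr\"odinger operators, arXiv:2306.16387.
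\bibitem{GQ} C.~Gonz\'alez-Tokman and A.~Quas, A semi-invertible operator Oseledets theorem, \textit{Ergodic Theory Dynam. Systems} 34 (2014).
\bibitem{Ka} N.~J.~Kalton, A note on pairs of projections, \textit{Bull. Polish Acad. Sci. Math.} 45 (1997).
\bibitem{Ki} A.~Kitaev, Anyons in an exactly solved model and beyond, \textit{Ann. Physics} 321 (2006).
\bibitem{Ku} P.~Kuchment, \textit{Floquet theory for partial differential equations}, Birkh\"auser, 1993.
\bibitem{Lee} G.~Lee, Constructing the Oseledets decomposition with subspace growth estimates, arXiv preprint, 2021.
\bibitem{LT} H.~Li and A.~Thom, Entropy, determinants, and $L^2$-torsion, \textit{J. Amer. Math. Soc.} 27 (2014).
\bibitem{LWYZ} X.~Li, Z.~Wang, J.~You and Q.~Zhou, Transfer operators, canonical center dynamics, and spectral applications for long-range operators, arXiv:2606.29154.
\bibitem{LL} Z.~Lian and K.~Lu, Lyapunov exponents and invariant manifolds for random dynamical systems in a Banach space, \textit{Mem. Amer. Math. Soc.} 206 (2010).
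\bibitem{Ma} R.~Ma\~n\'e, Lyapounov exponents and stable manifolds for compact transformations, in \textit{Geometric dynamics}, Lecture Notes in Math. 1007, Springer, 1983.
\bibitem{Os} V.~I.~Oseledets, A multiplicative ergodic theorem, \textit{Trudy Moskov. Mat. Ob\v s\v c.} 19 (1968).
\bibitem{Ra} T.~Ransford, \textit{Potential theory in the complex plane}, Cambridge University Press, 1995.
\bibitem{Ru} D.~Ruelle, Characteristic exponents and invariant manifolds in Hilbert space, \textit{Ann. of Math.} 115 (1982).
\bibitem{Tn} D.~Tanny, A zero-one law for stationary sequences, \textit{Z. Wahrsch. Verw. Gebiete} 30 (1974).
\bibitem{Ta} C.~H.~Taubes, Gauge theory on asymptotically periodic 4-manifolds, \textit{J. Differential Geom.} 25 (1987).
\bibitem{Th} P.~Thieullen, Fibr\'es dynamiques asymptotiquement compacts. Exposants de Lyapounov. Entropie. Dimension, \textit{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 4 (1987).
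\bibitem{VR} M.~Ghani Varzaneh and S.~Riedel, Oseledets splitting and invariant manifolds on fields of Banach spaces, \textit{J. Dynam. Differential Equations} 35 (2023).
\end{thebibliography}

\appendix
\section*{Appendix: Sharpness of the exceptional set}

\begin{lem}
Let $E\subset\C\setminus\{0\}$ be a nonempty compact polar set. On $\ell^2(\Z)$ there are a constant cocycle $\cL$, with a uniform dichotomy at every rate below $\log2$, and a collectively compact family $K_\omega$ of rank one, such that $\cL+zK$ has a regular rate below $\log2$ if and only if $z\notin E$.
\end{lem}
\begin{proof}
By Evans' theorem \cite[Chapter 5]{Ra}, there is a probability measure $\mu$ on $E$ with $\int\log|z-t|\,d\mu(t)=-\infty$ for all $z\in E$. Over a Bernoulli shift, let the variables $t(\sigma^n\omega)$ be independent with law $\mu$. In the standard basis put
$$
\cL e_k=2e_{k+1},\qquad K_\omega e_0=-2t(\omega)^{-1}e_1,\qquad K_\omega e_k=0\quad(k\neq0).
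$$
Then $\cL+zK_\omega$ is a weighted shift in which the weight at $e_0$ is multiplied by $c(\omega)=1-z/t(\omega)$.

If $z\notin E$, then $|c|$ is bounded below. The orbit of a basis vector meets the altered weight at most once. So the cocycle is invertible, its backward iterates have norm $O(2^{-n})$, and every rate below $\log2$ is regular.

Let $z\in E$, and suppose that $\lambda<\log2$ is regular. Put $u(n)=2^ne_n$ for $n\leq0$ and $u(n)=0$ for $n>0$. Then $u\in\cS_\lambda$ and $H_\omega u=-2c(\omega)\delta_1e_1$. Evaluating $u=G^\lambda Hu$ at $0$ gives
$$
1\leq2|c(\omega)|\,\Vert G^\lambda_\omega(0,1)\Vert .
$$
But $\int\log|c|\,d\mathbb P=-\infty$, so by the Borel--Cantelli lemma $|c(\sigma^n\omega)|\leq e^{-n}$ for infinitely many $n>0$. This contradicts the temperedness of $G^\lambda_\omega(0,1)$.
\end{proof}

For $E=\{1\}$ and $z=1$, the operator above has the eigenvector $\sum_{j\geq0}(\zeta/2)^je_{-j}$ for every $|\zeta|<2$. Its growth rates fill the gap, so Theorems \ref{main} and \ref{cocycle} fail without the assumption of a regular rate.

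Exceptional energies also occur in Corollary \ref{longrange}, even for constant hopping and a periodic potential. Let $A=S+S^{-1}$, and let $W$ be multiplication by $(-1)^n$. Since $WA=-AW$,
$$
e^A+W=e^{A/2}(1+W)e^{A/2}.
$$
At energy zero, this operator has the infinitely many independent solutions $e^{-A/2}\delta_n$ with $n$ odd, and each of them decays faster than any exponential.

\end{document}
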